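\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cm}{\mathfrak m}
\newcommand{\ca}{\mathfrak a}
\newcommand{\cb}{\mathfrak b}
\newcommand{\cq}{\mathfrak q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\hR}{\widehat R}
\newcommand{\hI}{\widehat I}
\newcommand{\db}{\bar\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\ep}{\epsilon}
\newcommand{\dpw}[1]{^{\langle #1\rangle}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}

\title[Completions of rings of $C^\infty$-functions]{Completions of rings of $C^\infty$-functions:\\ a jet criterion for surjectivity, and powers of closed ideals}
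\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borel's lemma says that the ring of smooth functions maps onto its completion at a point. For completions with respect to general filtrations, Belitskii and Kerner stated a necessary and a sufficient condition for surjectivity. We show that both fail, and we prove a criterion that replaces them: the jets of the filtration must stabilize uniformly on compact sets. It covers all filtrations by closed, finitely generated or countably generated ideals.

Powers of closed ideals need a different argument. For every closed $Z\subseteq\R^n$ we prove that a smooth function vanishing on $Z$ to order $nk+2n^2+n+1$ belongs to $I(Z)^k$. The coefficient $n$ of $k$ is optimal. A parallel inclusion shows that the $I$-adic completion map is surjective for every closed ideal $I$.
\end{abstract}
\maketitle

\section{Introduction}
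\subsection{}
Borel's lemma and Whitney's extension theorem can both be read as statements about completions. Let $U\subseteq\R^n$ be open and $R=C^\infty(U)$. A filtration by ideals $R=I_0\supseteq I_1\supseteq\cdots$ defines an exact sequence
\[
0\to I_\infty\to R\xrightarrow{\ \pi\ }\hR:=\varprojlim R/I_j,\qquad I_\infty:=\textstyle\bigcap_j I_j .
\]
By Borel, $\pi$ is onto for the powers of the maximal ideal $\cm_p$ of a point. By Whitney \cite{Wh34}, it is onto for the differential powers $I(Z)\dpw j=\bigcap_{p\in Z}\cm_p^j$ of a closed set $Z$.

Belitskii and Kerner \cite{BK}, continuing \cite{BBK}, asked for which filtrations $\pi$ is onto. Put $Z=V(I_\infty)$. Their Theorem 3.1 asserts that surjectivity makes $I_\bullet$ locally equivalent to $I_\infty+I_\bullet\cap I(Z)\dpw\bullet$. Their Theorem 4.1 asserts surjectivity for a class that contains all filtrations with $V(I_j)=Z$ and $I_j\subseteq I(Z)\dpw j$. We know of no later treatment of the question. Neither assertion holds as stated: the first fails for closed ideals in two variables, the second for principal ideals in one variable (\S\ref{Sec.Counter}).

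We prove the following.
\begin{itemize}
\item {\em A necessary and sufficient condition} (theorem \ref{Thm.Criterion}). Say that a descending chain of ideals depending on $p\in U$ {\em stabilizes uniformly} if, on each compact subset of $U$, it is constant from an index independent of $p$. Then
\[
\begin{array}{ll}
I_j\text{ closed:}&\pi\text{ is onto}\iff\{I_j+\cm_p^r\}_j\text{ stabilizes uniformly for all }r;\\[2pt]
I_j\text{ finitely generated:}&\pi\text{ is onto}\iff\{I_j+\cm_p^rI_i\}_j\text{ stabilizes uniformly for all }i,r.
\end{array}
\]
Both are cases of one criterion, which also covers countably generated ideals, quotient rings and rings of germs. In the two displayed cases the preimage can be chosen real-analytic off $Z$ and positive outside any given neighbourhood of $Z$.

\item {\em Uniform bounds for powers} (theorem \ref{Thm.Powers}). For every closed ideal $I$, every closed set $Z$ and every $k\ge1$,
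\[
\overline{I^m}\subseteq I^k,\qquad I(Z)\dpw m\subseteq I(Z)^k,\qquad\text{where } m=nk+2n^2+n+1 .
\]
Here $I^k$ consists of {\em finite} sums of products. Both inclusions can fail for $m=nk-n$. We do not determine the best additive constant.

\item {\em Adic completions} (theorem \ref{Thm.Adic}). The $I$-adic completion map is onto for every closed ideal, and for every ideal built from closed and finitely generated ones by sums, products and intersections. For any closed $Z$, the $I(Z)$-adic completion is the ring of Whitney jets on $Z$.
\end{itemize}

The sufficiency in our criterion holds for arbitrary ideals. The necessity needs a countability assumption, and is false without it. In fact, filtrations by arbitrary ideals encode all filtered vector spaces of dimension at most $2^{\aleph_0}$, even when the radicals and the closures of the ideals are fixed (proposition \ref{Prop.Universal}).

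The functional-analytic half of the criterion is the Baire and Mittag-Leffler argument of Palamodov \cite{Pal}, in the form it takes in \cite{FKW}. What we add is its translation into jets, through Whitney's spectral theorem. The bound for powers is a $C^\infty$-analogue of the theorem of Ein, Lazarsfeld and Smith on symbolic powers \cite{ELS}, and we follow their idea of passing through multiplier ideals. For smooth functions the coherence of these ideals and Skoda's division theorem are not available. Most of our work goes into substitutes for them, lemma \ref{Lem.Realize} and proposition \ref{Prop.Division}.

\subsection{The structure of the paper}
\begin{enumerate}[\S 1]\setcounter{enumi}{1}
\item introduces tame ideals and expresses approximation in them by jets.
\item proves the necessary condition.
\item proves the sufficient condition, states the criterion, and constructs analytic representatives.
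\item treats filtrations by powers. The tools are $L^2$-estimates for $\db$ and Fefferman's finiteness principle.
\item contains the counterexamples and the sharpness statements.
\end{enumerate}

\section{Preparations}
\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item We write $\|a\|_{K,r}$ for the supremum on $K$ of the derivatives of $a$ of order $\le r$. These seminorms make $R$ a Fr\'echet space, and $\overline I$ is the closure of $I$. The Taylor polynomial of degree $\le r$ at $p$, or $r$-jet, is $T^r_pa$. The zero set of $I$ is $V(I)$, and $I(Z)$ is the ideal of functions vanishing on $Z$.
\item An element of $\hR$ is a formal series $\sum g_j$ with $g_j\in I_j$. A function $f$ represents it if $f-\sum_{j<N}g_j\in I_N$ for all $N$. Two filtrations are {\em equivalent} if each term of either one contains a term of the other. They then have the same completion.
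\item A filtration of $R/J$ and its preimage in $R$ have the same completion. So it suffices to treat $R$.
\end{enumerate}

\subsection{Whitney's spectral theorem}\label{Sec.Spectral}
We use it in the following form, \cite{Wh48}, \cite[Ch.~II, Theorem 1.3]{Mal}. {\em Let $Q$ be a closed cube and $M\subseteq C^r(Q)^s$ a linear subspace stable under multiplication by polynomials. If at every point of $Q$ the $r$-jet of $a\in C^r(Q)^s$ is the $r$-jet of an element of $M$, then $a$ lies in the $C^r$-closure of $M$.} (The cited theorem is applied to this closure, which is a $C^r(Q)$-module.)

\subsection{Tame ideals}
\begin{Definition}
An ideal $B\subseteq R$ is {\em tame} if $B=\phi(N)$ for a closed submodule $N\subseteq R^s$ and an $R$-linear map $\phi:R^s\to R$. Given such a presentation, put
\[
B(p,r):=\phi(N\cap\cm_p^rR^s).
\]
A filtration $I_\bullet$ is {\em stable relative to $B$} if, for each $r\ge0$, the chain $\{I_j+B(p,r)\}_j$ stabilizes uniformly. An ideal is {\em $\sigma$-tame} if it is the union of an increasing sequence of tame ideals.
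\end{Definition}

A closed ideal is tame, with $N=B$ and $B(p,r)=B\cap\cm_p^r$. A finitely generated ideal is tame, with $N=R^s$ and $B(p,r)=\cm_p^rB$. In all cases $B(p,r)\supseteq\cm_p^rB$.

The sum of two tame ideals is tame, and so is the product of a tame ideal with a finitely generated one. The intersection of two tame ideals is presented by $\{(a,a')\in N\times N':\phi(a)=\phi'(a')\}$, so it is tame too. Countably generated ideals are $\sigma$-tame. So is the ideal of functions vanishing near a compact set, whose quotient ring is the ring of germs.

We give $B$ the Fr\'echet topology of $N/(N\cap\ker\phi)$. The inclusion $B\to R$ is continuous. By the closed graph theorem, every inclusion between tame ideals is continuous. In particular the topology does not depend on the presentation. By the next lemma, neither does stability.

\begin{Lemma}\label{Lem.Bridge}
A filtration $I_\bullet$ is stable relative to a tame ideal $B$ if and only if for each neighbourhood $W$ of $0$ in $B$ there is $m$ such that $I_m\subseteq I_j+W$ for all $j$.
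\end{Lemma}
\begin{proof}
Put $M_j=N\cap\phi^{-1}(I_j)$. The sets $W_{K,r}=\phi\{a\in N:\|a\|_{K,r}<1\}$ and their positive multiples form a basis of neighbourhoods of $0$.

Assume stability, and fix $K\neq\varnothing$ and $r$. Cover $K$ by the interiors of finitely many closed cubes in $U$, with union $K'$. Choose $m$ such that $I_m\subseteq I_j+B(p,r+1)$ for all $j$ and all $p\in K'$. Fix $j$ and $g\in I_m$. Modulo $I_j$ we have $g\equiv\phi(a)$ for some $a\in N$. For each $p\in K'$ we also have $g\equiv\phi(a_p)$ with $a_p\in N\cap\cm_p^{r+1}R^s$. So $a-a_p\in M_j$ has the same $r$-jet at $p$ as $a$. By \S\ref{Sec.Spectral} and a partition of unity, for each $\ep>0$ there is $a'\in M_j$ with $\|a-a'\|_{K,r}<\ep$. Thus $g\in I_j+\ep W_{K,r}$.

Conversely, let $I_m\subseteq I_j+W_{K,r}$ and $g\in I_m$. By scaling, for each $\ep>0$ we have $g\equiv\phi(a_\ep)$ modulo $I_j$, with $a_\ep\in N$ and $\|a_\ep\|_{K,r}<\ep$. Then $a_1-a_\ep\in M_j$. For $p\in K$, the image of $M_j$ in the finite-dimensional space $R^s/\cm_p^rR^s$ is closed. Letting $\ep\to0$ gives $a_1\in M_j+(N\cap\cm_p^rR^s)$. Hence $g\in I_j+B(p,r)$.
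\end{proof}

\section{The necessary condition}
\begin{Theorem}\label{Thm.Nec}
Suppose $\pi:R\to\hR$ is onto.
\begin{enumerate}[1.]
\item For each $r$, the chain $\{I_j+\cm_p^r\}_j$ stabilizes uniformly.
\item Suppose each $I_i$ is an increasing union of tame ideals $A_{i,1}\subseteq A_{i,2}\subseteq\cdots$. Then there are indices $\nu_1,\nu_2,\dots$ such that $I_\bullet$ is stable relative to each of the ideals $B_i=A_{1,\nu_1}\cap\dots\cap A_{i,\nu_i}$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The kernels $\hI_j$ of $\hR\to R/I_j$ make $\hR$ a complete metrizable group, hence a Baire space. Multiplication by a non-zero real number is a homeomorphism of $\hR$, and $\pi^{-1}(\hI_j)=I_j$.

{\bf Step 1.} If $B$ is tame and $\pi(B)$ is non-meagre, then $I_\bullet$ is stable relative to $B$. Indeed, let $W$ be a convex symmetric neighbourhood of $0$ in $B$. Countably many multiples of $\frac12W$ cover $B$, so the closure of $\pi(\frac12W)$ has an interior point. Taking differences, the closure of $\pi(W)$ contains some $\hI_m$. Thus $I_m\subseteq I_j+W$ for all $j$, and lemma \ref{Lem.Bridge} applies. The case $B=R$ is part 1.

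{\bf Step 2.} Start from $B_0=R$, and suppose that $H=\pi(B_{i-1})$ is non-meagre. The group $H$ is a union of translates of $H\cap\hI_i$, lying in distinct cosets of $\hI_i$. These cosets are open and disjoint, so $H\cap\hI_i$ is non-meagre as well. But
\[
H\cap\hI_i=\pi(B_{i-1}\cap I_i)=\textstyle\bigcup_\nu\pi(B_{i-1}\cap A_{i,\nu}).
\]
Choose $\nu_i$ for which the corresponding term is non-meagre, and apply Step 1.
\end{proof}

\section{The sufficient condition and the criterion}
\begin{Theorem}\label{Thm.Suff}
Let $I_\bullet$ be any filtration. Suppose that
\begin{equation}\label{Eq.Condition}
\text{$I_\bullet$ is stable relative to each term of a chain of tame ideals $B_1\supseteq B_2\supseteq\cdots$, with $B_i\subseteq I_i$.}
\end{equation}
Then $\pi$ is onto.
\end{Theorem}
\begin{proof}
Let $\delta_i$ be a complete invariant metric on $B_i$. The set
\begin{equation}\label{Eq.W}
W_i=\{w\in B_i:\ \delta_l(w,0)<2^{-i}\text{ for all }l\le i\}
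\end{equation}
is a neighbourhood of $0$ in $B_i$. By lemma \ref{Lem.Bridge} there are $1\le m_1<m_2<\cdots$ with $I_{m_i}\subseteq I_j+W_i$ for all $j$.

Take an element of $\hR$, with partial sums $f_N=\sum_{j<N}g_j$. We construct functions $F_i\equiv f_{m_i}$ modulo $I_{m_i}$, starting from $F_1=f_{m_1}$. Since $f_{m_{i+1}}-F_i\in I_{m_i}\subseteq I_{m_{i+1}}+W_i$, we can take $F_{i+1}=F_i+w_i$ with $w_i\in W_i$. For each $l$ the series $\sum_{i\ge l}w_i$ converges in $B_l$. Hence $f=F_1+\sum_{i\ge1}w_i$ satisfies $f-F_l\in B_l\subseteq I_l$. Also $F_l-f_l\in I_l$. So $f$ represents the given element.
\end{proof}

\begin{Theorem}\label{Thm.Criterion}
\begin{enumerate}[1.]
\item If all $I_j$ are $\sigma$-tame, then $\pi$ is onto if and only if \eqref{Eq.Condition} holds.
\item If all $I_j$ are tame, then $\pi$ is onto if and only if $I_\bullet$ is stable relative to every $I_i$.
\item If all $I_j$ are finitely generated, then $\pi$ is onto if and only if $\{I_j+\cm_p^rI_i\}_j$ stabilizes uniformly for all $i,r$.
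\item If all $I_j$ are closed, then $\pi$ is onto if and only if $\{I_j+\cm_p^r\}_j$ stabilizes uniformly for all $r$.
\end{enumerate}
Suppose all $I_j$ are tame and $\pi$ is onto. Let $O$ be an open neighbourhood of $Z=V(I_\infty)$. Then every element of $\hR$ has a representative that is real-analytic on $U\setminus Z$ and positive on $U\setminus O$.
\end{Theorem}
\begin{proof}
Part 1 combines theorems \ref{Thm.Nec} and \ref{Thm.Suff}. For part 2 take $A_{i,\nu}=B_i=I_i$ in these theorems. Part 3 is a case of part 2. In part 4, necessity is theorem \ref{Thm.Nec}.1. Sufficiency follows from part 2, because $I_j+(I_i\cap\cm_p^r)=I_i\cap(I_j+\cm_p^r)$ for $j\ge i$.

For the last statement, note that $I_\infty$ contains every function with compact support in $U\setminus Z$. Take such functions $\tau_i\ge0$, with no common zero in $U\setminus Z$. Scale them so that $\tau_i\in W_i$, as in \eqref{Eq.W} with $B_i=I_i$. Then $\tau=\sum\tau_i$ belongs to $I_\infty$ and has zero set $Z$.

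Let $f$ be a representative. Take $\psi\in R$ vanishing near $Z$ and equal to $1$ off $O$. Then $\psi\in(\tau)$, so after adding $\psi\cdot(2+f^2)$ we may assume $f>1$ off $O$. Exhaust $U\setminus Z$ by open sets $\varnothing=O_0\Subset O_1\Subset\cdots$. For any positive decreasing sequence $\ep_j$, \cite[Lemma 6]{Wh34} gives an analytic $F$ on $U\setminus Z$ with $|\partial^\alpha(F-f)|<\ep_j$ off $O_j$ for $|\alpha|\le j$. Take $\ep_j<1$ so small that $h=(F-f)/\tau$ satisfies
\[
|\partial^\alpha h(x)|\le\min(1,\operatorname{dist}(x,Z)^2)\qquad\text{on }O_{j+1}\setminus O_j,\text{ for }|\alpha|\le j.
\]
Then $h$ extends by zero to an element of $R$, and $f+\tau h$ is the required representative.
\end{proof}

By \S\ref{Sec.Notations}.iii, part 1 also decides the question for filtrations of $R/J$ by images of $\sigma$-tame ideals, whenever $J$ is $\sigma$-tame. This includes rings of functions on manifolds and rings of germs along compact sets.

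\section{Filtrations by powers of ideals}
We do not know that a power of a closed ideal is $\sigma$-tame, since the number of products needed to write its elements has no evident bound. So theorem \ref{Thm.Criterion} does not apply directly. In this section we prove the following two theorems.

\begin{Theorem}\label{Thm.Powers}
Let $k\ge1$ and $m=n(k+2n+1)+1$.
\begin{enumerate}[1.]
\item $\overline{I^m}\subseteq I^k$ for every closed ideal $I\subseteq R$.
\item $I(Z)\dpw m\subseteq I(Z)^k$ for every closed set $Z\subseteq U$.
\end{enumerate}
\end{Theorem}

Thus $I^\bullet$ is equivalent to $\overline{I^\bullet}$, and $I(Z)^\bullet$ is equivalent to $I(Z)\dpw\bullet$. In particular, the $I(Z)$-adic completion is the quotient of $R$ by the functions flat on $Z$, that is, the ring of Whitney jets.

\begin{Theorem}\label{Thm.Adic}
Let $\cb_1,\dots,\cb_t$ be ideals obtained from closed ideals and finitely generated ideals by finitely many sums, products and intersections. Let $\ca_1,\dots,\ca_t$ be tame ideals and let $\ca_0$ be any ideal. Then $\pi$ is onto for the filtration $I_j=\ca_0+\sum_l\ca_l\cb_l^{\,j}$, $j\ge1$.
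\end{Theorem}

\subsection{The tools}
Here $\Omega\subset\C^n$ is a bounded convex open set, and psh means plurisubharmonic.
\begin{itemize}
\item[(H)] \cite{Ho65}, \cite[Ch.~VIII, \S6]{Dem}. Let $\alpha$ be a $\db$-closed $(0,q)$-form in $L^2(\Omega)$, $q\ge1$. Then $\alpha=\db v$ with $\|v\|_{L^2}\le C\|\alpha\|_{L^2}$, where $C$ depends only on $n$ and a bound for the diameter of $\Omega$. If $q=1$ and $\ii\bar\alpha\wedge\alpha\le G\,\ii\partial\db\psi$, with $\psi$ smooth and psh and $G\geq0$, then there is a solution with $\int|v|^2e^{-\psi}\le\int Ge^{-\psi}$.
\item[(S1)] \cite{Sk}. Let $g=(g_0,\dots,g_s)$ and $h$ be holomorphic on $\Omega$, with $s\ge n$. Let $t>n$ and $\int|h|^2|g|^{-2t-2}<\infty$. Then $h=\sum g_iv_i$ with $v_i$ holomorphic and $\int|v|^2|g|^{-2t}\le\frac t{t-n}\int|h|^2|g|^{-2t-2}$.
\item[(S2)] \cite[Theorems 9.3.42 and 9.6.21]{Laz}. Let $q$ be a tuple of polynomials and $h$ a holomorphic germ at $p$. If $|h|^2|q|^{-2n}$ is integrable near $p$, then $h$ lies in the ideal of germs generated by $q$.
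\item[(OT)] \cite{OT}. For every psh $\psi$ on $\Omega$ and every $z\in\Omega$ there is a holomorphic $h$ with $|h(z)|^2=e^{\psi(z)}$ and $\int|h|^2e^{-\psi}\le C(\Omega)$.
\item[(F)] \cite{Fef}. For $r\ge1$ there are constants $\kappa,C$, depending on $r$ and $n$, with the following property. For each point $p$ of a set $X\subseteq\R^n$, let $H_p$ be a coset of an ideal in the ring of $r$-jets at $p$. Suppose that for each $S\subseteq X$ with $\#S\le\kappa$, some function of $C^{r,1}(\R^n)$-norm $\le M$ has its $r$-jet in $H_p$ for all $p\in S$. Then some function of norm $\le CM$ has its $r$-jet in $H_p$ for all $p\in X$.
\end{itemize}
Statement (F) is the case $\omega(t)=t$ of Fefferman's generalized sharp Whitney theorem. An ideal is Whitney $\omega$-convex with constant $1$.

In \S\ref{Sec.Division} and \S\ref{Sec.Multiplier} we fix a closed cube $Q\subset U$ and an open cube $Q'\Subset\operatorname{int}Q$. Let $\cD_Q$ be the space of smooth functions supported in $Q$.

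\subsection{Division of smooth functions}\label{Sec.Division}
We replace a smooth function by holomorphic approximations on shrinking neighbourhoods of $\R^n$. Thilliez used this device in his work on Joris's theorem \cite{Th}.

Call a sequence of numbers {\em moderate} if it is $O(2^{jN})$ for some $N$, and {\em negligible} if it is $O(2^{-jN})$ for all $N$. Put $\Omega_j=\{x+\ii y: x\in Q',\ |y|<2^{-j}\}$. Fix an entire function $\rho$ whose Fourier transform is smooth, compactly supported, and equal to $1$ near $0$. For $a\in\cD_Q$ define the entire functions
\[
a^{[j]}(z)=\int_{\R^n}2^{jn}\rho(2^j(z-t))\,a(t)\,dt .
\]
This kernel reproduces polynomials, and $\rho(x+\ii y)$ decreases rapidly in $x$, uniformly for $|y|\le1$. Subtracting $T_x^ra$ under the integral gives
\begin{equation}\label{Eq.Approx}
|a^{[j]}(z)-T^r_xa(z)|\le C_r\|a\|_{Q,r}\,2^{-jr}\qquad\text{for }z=x+\ii y,\ |y|\le2^{-j}.
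\end{equation}
Hence $a^{[j]}$ and its first derivatives are bounded on $\Omega_j$ uniformly in $j$, and $a^{[j]}\to a$ on $Q'$. Moreover, $a^{[j+1]}-a^{[j]}$ and $(aa')^{[j]}-a^{[j]}a'^{[j]}$ have negligible suprema on $\Omega_{j+1}$ and $\Omega_j$ respectively.

\begin{Proposition}\label{Prop.Division}
Let $k\ge1$, $b=k+2n+1$ and $s=2b+1$. Let $\cB\subset\cD_Q$ be bounded. Take a countable family of functions $f\in\cD_Q$, each satisfying
\begin{equation}\label{Eq.Dominated}
|f^{[j]}|\le M_j\Big(\theta_j+\sup_{a\in\cB}|a^{[j]}|\Big)^b\quad\text{on }\Omega_j,
\end{equation}
with moderate $M_j$ and negligible $\theta_j>0$, which may depend on $f$. Then there are $u_1,\dots,u_s$ in the closed linear span of $\cB$ such that each $f|_{Q'}$ lies in $(u_1,\dots,u_s)^kC^\infty(Q')$.
\end{Proposition}

We will divide on each $\Omega_j$ separately, and then correct the quotients by syzygies to make them converge.

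The ideal $(X_0,\dots,X_s)^k\subset\C[X]$ has a finite linear free resolution \cite{BE}. This gives finite-dimensional spaces $E_l$ and a complex of maps $d_l(X):E_l\to E_{l-1}$, exact for each $X\ne0$. Here $E_0=\C$, the space $E_1$ consists of the forms $P$ of degree $k$ in variables $Y=(Y_0,Y')=(Y_0,Y_1,\dots,Y_s)$, and $d_1(X)P=P(X)$. For $l\ge2$ the map $d_l(X)$ is linear in $X$. The next lemma is H\"ormander's argument from \cite{Ho67}, applied to this complex.

\begin{Lemma}\label{Lem.Syzygy}
Let $g:\Omega_j\to\C^{s+1}$ be holomorphic, with $\inf|g|>0$ and $|g|,|dg|\le A$. Let $H:\Omega_j\to E_1$ be holomorphic and square integrable, with $d_1(g)H=0$. Then $H=d_2(g)v$ for a holomorphic $v$ with $\|v\|_{L^2}\le C\||g|^{-2n-1}H\|_{L^2}$. The constant depends only on $A,k,s,Q'$.
\end{Lemma}
\begin{proof}
We prove the following by descending induction on $q$. If $l\ge2$ and $H$ is a $\db$-closed $E_{l-1}$-valued $(0,q)$-form in $L^2$ with $d_{l-1}(g)H=0$, then $H=d_l(g)v$, where $\db v=0$ and $\|v\|\le C\||g|^{-2(n-q)-1}H\|$.

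Off the origin $d_l(X)$ has constant rank. So its Moore--Penrose inverse $e_l(X)$ is smooth there, and positively homogeneous of degree $-1$. Put $v_0=e_l(g)H$ and $H'=\db v_0$. Then
\[
d_l(g)v_0=H,\qquad d_l(g)H'=0,\qquad|v_0|\le C|g|^{-1}|H|,\qquad|H'|\le C|g|^{-2}|H| .
\]
If $q=n$, take $v=v_0$. Otherwise the induction hypothesis gives $H'=d_{l+1}(g)v'$, with $v'$ closed and satisfying the required bound. Solve $\db w=v'$ by (H), and take $v=v_0-d_{l+1}(g)w$.
\end{proof}

\begin{proof}[Proof of proposition \ref{Prop.Division}]
{\bf Step 1.} (A random choice of $u$.) The closed span of $\cB$ is a nuclear Fr\'echet space, hence dual nuclear \cite[Ch.~4]{Pie}. Therefore it contains a bounded sequence $\beta_\nu$ such that, for some summable $\lambda_\nu>0$, each element of $\cB$ is a sum $\sum t_\nu\lambda_\nu\beta_\nu$ with $|t_\nu|\le1$. Put $a_\nu=\lambda_\nu^{1/2}\beta_\nu$ and $A_j^2=\sum_\nu|a_\nu^{[j]}|^2$. By Cauchy--Schwarz, $\sup_{a\in\cB}|a^{[j]}|\le CA_j$.

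Let $u_i=\sum_\nu\gamma_{i\nu}a_\nu$, with independent standard real Gaussians $\gamma_{i\nu}$. Almost surely these series converge in every Sobolev space $H^r$, hence in $\cD_Q$. At a fixed point $z$, either the real or the imaginary part of the vector $u^{[j]}(z)$ consists of $s$ independent centred Gaussians of variance at least $A_j(z)^2/2$. As $s>2b$, the function $|\xi|^{-2b}$ is locally integrable on $\R^s$. Thus
\[
\mathbb E\,(\theta_j+|u^{[j]}(z)|)^{-2b}\le\min\big(\theta_j^{-2b},\,CA_j(z)^{-2b}\big)\le C'(\theta_j+A_j(z))^{-2b}.
\]
Put $g_j=(\theta_j,u^{[j]}):\Omega_j\to\C^{s+1}$. By \eqref{Eq.Dominated}, the integral
\begin{equation}\label{Eq.Integral}
\int_{\Omega_j}|f^{[j]}|^2|g_j|^{-2b}
\end{equation}
has expectation at most $CM_j^2$. By Markov's inequality and Borel--Cantelli, the integrals \eqref{Eq.Integral} are almost surely moderate. Fix $u$ for which this holds for every $f$ in the family.

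{\bf Step 2.} (Division on $\Omega_j$.) Fix $f$. Increasing $\theta_j$ only decreases \eqref{Eq.Integral}. So, keeping $\theta_j$ negligible, we may assume that it is non-increasing and that
\[
|u^{[j+1]}-u^{[j]}|\le\theta_j,\qquad|f^{[j+1]}-f^{[j]}|\le\theta_j^{\,b}\qquad\text{on }\Omega_{j+1}.
\]
Then $|g_{j+1}-g_j|\le2\theta_j$ and $|g_{j+1}|\le3|g_j|$ there. Applying (S1) $k$ times, we get holomorphic maps $P_j:\Omega_j\to E_1$ such that $P_j(g_j)=f^{[j]}$ and the norms $\||g_j|^{-2n-1}P_j\|_{L^2}$ are moderate.

{\bf Step 3.} (Comparison of consecutive quotients.) On $\Omega_{j+1}$ consider the form
\[
H_j(Y)=P_{j+1}\Big(\frac{\theta_{j+1}}{\theta_j}Y_0,\ Y'+\frac{u^{[j+1]}-u^{[j]}}{\theta_j}Y_0\Big)-P_j(Y)-\frac{f^{[j+1]}-f^{[j]}}{\theta_j^k}\,Y_0^k .
\]
It satisfies $H_j(g_j)=0$, and $H_j\equiv P_{j+1}-P_j$ modulo $Y_0$. Also $|H_j|\le C(|P_{j+1}|+|P_j|+\theta_j^{2n+1})$, so $\||g_j|^{-2n-1}H_j\|_{L^2}$ is moderate. By lemma \ref{Lem.Syzygy}, $H_j=d_2(g_j)v_j$, where $v_j$ is holomorphic on $\Omega_{j+1}$ with moderate $L^2$-norm.

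On $\Omega_j$ put
\[
S_j=\textstyle\sum_{l<j}v_l,\qquad\widetilde P_j=P_j-d_2(g_j)S_j,\qquad V_j=\widetilde P_j|_{Y_0=0}.
\]
Then $S_j$ and $\widetilde P_j$ have moderate $L^2$-norms, and $\widetilde P_j(g_j)=f^{[j]}$. Since $d_2$ is linear,
\[
V_{j+1}-V_j=\big(d_2(g_j-g_{j+1})S_{j+1}\big)\big|_{Y_0=0},
\]
which is negligible in $L^2(\Omega_{j+1})$. By Cauchy's estimates, $V_j$ converges in $C^\infty(Q')$ to a form $V(Y')$ of degree $k$ with smooth coefficients. Finally,
\[
V_j(u^{[j]})-f^{[j]}=\widetilde P_j(0,u^{[j]})-\widetilde P_j(\theta_j,u^{[j]})
\]
is negligible in $L^2(\Omega_j)$, and so tends to $0$ on $Q'$. Thus $f=V(u)$ on $Q'$. It remains to take the real parts of the coefficients of $V$.
\end{proof}

\subsection{Multiplier ideals of a smooth function}\label{Sec.Multiplier}
Our next aim is to produce a set $\cB$ satisfying \eqref{Eq.Dominated}. Fix an open ball $\Omega\subset\C^n$, centred at $0$, containing $\{x+\ii y:x\in Q,\ |y|\le1\}$. All integrals below are over $\Omega$. We first need a quantitative variant of Musta\c t\u a's summation formula \cite{Mu}.

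\begin{Lemma}\label{Lem.Split}
Let $F_1,F_2$ be finite sums of squared moduli of polynomials, with $F=F_1+F_2\le A$ on $\Omega$. Let $\alpha,\beta,\eta>0$ and $c=\alpha+\beta+\eta\le1$. Every holomorphic $h$ with $\int|h|^2F^{-c}<\infty$ is a sum $h_1+h_2$ of holomorphic functions with
\[
\int|h_1|^2F_1^{-\alpha}+\int|h_2|^2F_2^{-\beta}\le C(A,\eta)\int|h|^2F^{-c}.
\]
(If $F_1\equiv0$, this means $h_1=0$.)
\end{Lemma}
\begin{proof}
We may assume $F_1,F_2\ge\ep>0$. For the general case, add $\ep$ to both, and let $\ep\to0$ using Montel's theorem and Fatou's lemma.

Put $\chi=F_1/F$ and $e^{-\psi}=F_1^{-\alpha}F_2^{-\beta}F^{-\eta}=\chi^{-\alpha}(1-\chi)^{-\beta}F^{-c}$. The functions $\log F_i$ are psh, and
\[
\partial\db\log F=\chi\,\partial\db\log F_1+(1-\chi)\,\partial\db\log F_2+\frac{\partial\chi\wedge\db\chi}{\chi(1-\chi)} .
\]
Hence $\ii\partial\chi\wedge\db\chi\le\eta^{-1}\chi(1-\chi)\,\ii\partial\db\psi$. By (H) there is $v$ with $\db v=h\db\chi$ and $\int|v|^2e^{-\psi}\le\eta^{-1}\int|h|^2F^{-c}$. Take $h_1=\chi h-v$ and $h_2=(1-\chi)h+v$. The bound for $h_1$ follows from $\chi^2F_1^{-\alpha}\le A^{c-\alpha}F^{-c}$ and $F_1^{-\alpha}\le A^{c-\alpha}e^{-\psi}$. The bound for $h_2$ is symmetric.
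\end{proof}

Call a holomorphic function on $\Omega$ {\em real} if it is real on $\Omega\cap\R^n$. Any holomorphic $h$ is $h'+\ii h''$ with $h',h''$ real. For a weight invariant under conjugation, the weighted $L^2$-norms of $h'$ and $h''$ do not exceed that of $h$.

Fix $f\in\cD_Q$. For $p\in Q$, integers $r,L\ge1$ and $0<c\le1$, define
\begin{gather*}
w_{p,L}(z)=|T^L_pf(z)|^2+|z-p|^{2L},\qquad\|h\|^2_{p,c,L}=\int|h|^2w_{p,L}^{-c},\\
\sigma_p(r,c,L)=\{T^r_ph:\ h\text{ is real and }\|h\|_{p,c,L}<\infty\},\\
\cE(r,c,L)=\{a\in C^r(Q):\ T^r_pa\in\sigma_p(r,c,L)\text{ for all }p\in Q\}.
\end{gather*}
Thus $\sigma_p(r,c,L)$ is an ideal of $r$-jets at $p$, and $\cE(r,c,L)$ is an ideal of $C^r(Q)$. The following lemma says that these ideals of jets are coherent, up to a small loss in $c$.

\begin{Lemma}\label{Lem.Realize}
Let $0<c'<c\le1$, $1\le r\le r'$ and $\frac{2(r+n)}{c-c'}\le L\le L'$. For every $p\in Q$ and every real $h$ with $\|h\|_{p,c,L}<\infty$ there is $a\in\cE(r',c',L')$ such that
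\[
T^r_pa=T^r_ph,\qquad\|a\|_{Q,r'}\le C\|h\|_{p,c,L}.
\]
The constant $C$ does not depend on $p$ or $h$.
\end{Lemma}
\begin{proof}
Normalize $\|h\|_{p,c,L}=1$. Take $\kappa$ from (F) for $r'$-jets. Let $p\in S\subseteq Q$, with $\#S\le\kappa+1$. The constants below do not depend on $S,p,h$.

There is a real polynomial $P$, of bounded degree and with bounded coefficients, such that $T^{L'}_qP=T^{L'}_qf$ for all $q\in S$. Indeed, interpolate $f$ in each variable in turn. As nodes, take the corresponding coordinates of the points of $S$, each repeated $L'+1$ times. In Newton's form, the coefficients are iterated divided differences of $f$. They are bounded by derivatives of $f$ of bounded order, however close the nodes are. By Taylor's formula for $P$, on $\Omega$ we have
\begin{equation}\label{Eq.Weights}
w_{p,L}\le C\big(|P|^2+|z-p|^{2L}\big),\qquad|P|^2\le Cw_{q,L'}\quad\text{for }q\in S.
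\end{equation}

Apply lemma \ref{Lem.Split} with $F_1=|P|^2$, $F_2=|z-p|^{2L}$, $\alpha=c'$ and $\beta=\eta=(c-c')/2$. We get $h=h_1+h_2$, and we may take both terms real. Since $L\beta\ge r+n$, the finiteness of $\int|h_2|^2|z-p|^{-2L\beta}$ forces $T^r_ph_2=0$. By \eqref{Eq.Weights}, $\|h_1\|_{q,c',L'}\le C$ for all $q\in S$. In particular $\int|h_1|^2\le C$.

Multiply $h_1|_{\Omega\cap\R^n}$ by a fixed cutoff function equal to $1$ near $Q$. The product has $C^{r',1}(\R^n)$-norm at most $C$. At each $q\in S$ its $r'$-jet lies in $H_q$, where
\[
H_q=\sigma_q(r',c',L')\ \text{ for }q\ne p,\qquad H_p=\{J\in\sigma_p(r',c',L'):\ T^r_pJ=T^r_ph\}.
\]
In particular $H_p$ is non-empty, so it is a coset of an ideal. Now (F), with $X=Q$, gives $a$.
\end{proof}

\begin{Lemma}\label{Lem.Inside}
Suppose that either $I$ is a closed ideal and $f\in\overline{I^m}$, or $I=I(Z)$ and $f\in I(Z)\dpw m$. Let $n/m<c\le1$ and $r\ge1$. Then, for all sufficiently large $L$, the inclusion $\sigma_p(r,c,L)\subseteq T^r_pI$ holds for all $p\in\operatorname{int}Q$.
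\end{Lemma}
\begin{proof}
{\bf The case $f\in\overline{I^m}$.} We may assume $p\in V(I)$. The ideal $\cq=I+\cm_p^{r+1}$ is generated by a finite tuple $q$ of real polynomials, containing the monomials of degree $r+1$ in $x-p$. The ideal $\cq^m$ contains $\cm_p^{m(r+1)}$, so it is closed. Hence $f\in\cq^m$. Take Taylor polynomials in an expression of $f$ through $q$. For $L\ge m(r+1)$ this gives $w_{p,L}\le C|q|^{2m}$ near $p$ in $\C^n$. If $h$ is real and $\|h\|_{p,c,L}<\infty$, then $|h|^2|q|^{-2n}$ is integrable near $p$. By (S2), $T^r_ph\in T^r_p\cq=T^r_pI$.

{\bf The case $f\in I(Z)\dpw m$.} Fix $c=c_0>c_1>c_2>\dots>n/m$, and put $r_i=r+i$. Choose $m\le L_0\le L_1\le\cdots$ with $L_i\ge2(r_i+n)/(c_i-c_{i+1})$. Any large $L$ can serve as $L_0$. Put $\cE_i=\cE(r_i,c_i,L_i)$.

For $q\in Z\cap Q$ we have $w_{q,L_i}\le C|z-q|^{2m}$, and $|z-q|^{-2mc_i}$ is not integrable near $q$. So the elements of $\cE_i$ vanish on $Z\cap Q$. By lemma \ref{Lem.Realize} and \S\ref{Sec.Spectral}, $\cE_i$ lies in the $C^{r_i}$-closure of $\cE_{i+1}$.

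Take $J\in\sigma_p(r,c,L_0)$ and $\ep>0$. Lemma \ref{Lem.Realize} gives $a_1\in\cE_1$ with $T^r_pa_1=J$. Choose successively $a_{i+1}\in\cE_{i+1}$ with $\|a_{i+1}-a_i\|_{Q,r_i}<2^{-i}\ep$. The limit is $C^\infty$ on $Q$, vanishes on $Z\cap Q$, and has $r$-jet at $p$ within $\ep$ of $J$. Cutting it off near $p$ gives an element of $I(Z)$. The space $T^r_pI(Z)$ is finite-dimensional, hence closed, so it contains $J$.
\end{proof}

\subsection{The local-to-global transition}\label{Sec.Glue}
A Whitney decomposition of $U$ gives a locally finite family of pairs of cubes $Q'_\nu\subset Q_\nu$ as above. The $Q'_\nu$ cover $U$, and each $Q_\nu$ meets a bounded number of the others. Split the indices into finitely many classes, each consisting of pairwise disjoint cubes $Q_\nu$. Take a partition of unity $\chi_\nu$ with compact supports in $Q'_\nu$.

Let $I$ be closed. Suppose that for each $\nu$ we have an $s$-tuple $u_\nu$ in $I\cap\cD_{Q_\nu}$, with $s$ independent of $\nu$. Sum the $u_\nu$ over each class. The components of these sums generate a {\em finitely generated} ideal $F\subseteq I$. For $f\in R$ we then have:
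\begin{equation}\label{Eq.Glue}
\text{if }\ \chi_\nu f\in(u_\nu)^kC^\infty(Q'_\nu)\text{ for all }\nu,\ \text{ then }f\in F^k .
\end{equation}
To see this, multiply the coefficients in the expression of $\chi_\nu f$ by a cutoff function supported in $Q'_\nu$ and equal to $1$ on the support of $\chi_\nu$. Then sum the coefficients over each class.

\subsection{Proof of theorem \ref{Thm.Powers}}
Let $I$ and $f$ be as in one of the two cases of lemma \ref{Lem.Inside}. Put $b=k+2n+1$ and $c=1/b$. Since $m=nb+1$, we can fix $c'$ with $n/m<c'<c$. By \eqref{Eq.Glue} and proposition \ref{Prop.Division}, it suffices to treat $f$ supported in $Q'$, and to find a bounded set $\cB\subset I\cap\cD_Q$ satisfying \eqref{Eq.Dominated}.

{\bf Step 1.} We claim that for each $r\ge1$ there is $C_r$ with the following property. For every $j$ and every $z=x+\ii y\in\overline{\Omega_j}$ there is $a\in I\cap\cD_Q$ with
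\begin{equation}\label{Eq.Peak}
\|a\|_{Q,r}\le C_r,\qquad|f^{[j]}(z)|^c<|a^{[j]}(z)|+C_r2^{-jr}.
\end{equation}
Fix $L\ge2(r+n)/(c-c')$ so large that lemma \ref{Lem.Inside} holds for $r,c',L$. Note that $Lc\ge r$. The constants in this step depend on $r$, but not on $j$ or $z$.

Apply (OT) to $\psi=c\log w_{x,L}$. Twice one of the two real components of the resulting function is a real $h$ with
\[
|h(z)|\ge|T^L_xf(z)|^c,\qquad\|h\|_{x,c,L}\le C.
\]
Then $\int|h|^2\le C$, and so $|h(z)-T^r_xh(z)|\le C2^{-jr}$. Lemma \ref{Lem.Realize} gives $a_0\in\cE(r,c',L)$ with $T^r_xa_0=T^r_xh$ and $\|a_0\|_{Q,r}\le C$.

Fix a cutoff function $\zeta$, supported in $\operatorname{int}Q$ and equal to $1$ near $\overline{Q'}$. By lemma \ref{Lem.Inside}, the $r$-jet of $\zeta a_0$ at each point of $Q$ is the jet of an element of $I$. By \S\ref{Sec.Spectral} there is $a_1\in I$ with $\|a_1-\zeta a_0\|_{Q,r}\le2^{-jr}$. Put $a=\zeta a_1$. Then $\|a\|_{Q,r}\le C$, and \eqref{Eq.Approx} gives $|a^{[j]}(z)-h(z)|\le C2^{-jr}$. Using \eqref{Eq.Approx} for $f$, and $c\le1$, we get
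\[
|f^{[j]}(z)|^c\le|T^L_xf(z)|^c+C2^{-jLc}\le|a^{[j]}(z)|+C2^{-jr}.
\]
Enlarging the constant gives \eqref{Eq.Peak}.

{\bf Step 2.} The second inequality in \eqref{Eq.Peak} is strict and $\overline{\Omega_j}$ is compact. So a finite set $\cB_{j,r}$ of functions $a$ serves all $z\in\overline{\Omega_j}$. Choose $r(j)\to\infty$ so slowly that $C_{r(j)}\le2^j$ for $j\ge j_0$. Put
\[
\cB=\textstyle\bigcup_{j\ge j_0}2^{-j}\cB_{j,r(j)} .
\]
For each $r$, all but finitely many $a\in\cB$ satisfy $\|a\|_{Q,r}\le1$. Hence $\cB$ is bounded. For $j\ge j_0$, \eqref{Eq.Peak} gives \eqref{Eq.Dominated} with $M_j=2^{jb}$ and $\theta_j=2^{-jr(j)}$. For $j<j_0$ take $\theta_j=1$ and $M_j$ large. \qed

\subsection{Proof of theorem \ref{Thm.Adic}}
Consider the following property of an ideal $\cb$.
\begin{itemize}
\item[(K)] There is $b$ such that, for every countably generated ideal $G\subseteq\cb$, some finitely generated ideal $F$ satisfies $G^b\subseteq F\subseteq\cb$.
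\end{itemize}

{\bf Step 1.} Closed ideals have (K), with $b=2n+2$. Indeed, fix a pair $Q'\subset Q$ and a cutoff function $\zeta$ as above. Scale the generators $a_l$ of $G$ so that $\cB=\{\zeta a_l\}_l$ is bounded. Each product of $b$ elements of $\cB$ satisfies \eqref{Eq.Dominated}, because $a\mapsto a^{[j]}$ is multiplicative up to negligible terms. Apply proposition \ref{Prop.Division} with $k=1$ to the countable family of these products. Do this on every $Q_\nu$, and use \eqref{Eq.Glue}.

{\bf Step 2.} All the $\cb_l$ have (K). It is trivial for finitely generated ideals. Suppose $\cb'$ and $\cb''$ have (K), with exponents $b'$ and $b''$. Let $*$ denote sum, product or intersection. A countably generated $G\subseteq\cb'*\cb''$ lies in $G'*G''$, for some countably generated $G'\subseteq\cb'$ and $G''\subseteq\cb''$. Let $F',F''$ be the corresponding finitely generated ideals. Then $G^{b'+b''}$ lies in $F'+F''$ in the case of a sum, and in $F'F''$ in the other two cases.

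{\bf Step 3.} Let $\ca$ be tame and $F$ finitely generated. Then $\pi$ is onto for the filtration by the tame ideals $B_j=\ca F^j$. Indeed, let $j\ge i+r$. If $p\in V(F)$, then $B_j\subseteq\cm_p^rB_i$, so $B_j+B_i(p,r)=B_i(p,r)$. If $p\notin V(F)$, then $F^{j-i}+\cm_p^r=R$, so $B_j+B_i(p,r)=B_i$. Now apply theorem \ref{Thm.Criterion}.2.

{\bf Step 4.} A formal series for $I_\bullet$ splits into $t+1$ series, one for each summand. The series with terms in $\ca_0$ is represented by $0$. So consider $\sum g_j$ with $g_j\in\ca\cb^j$, where $\ca$ is tame and $\cb$ has (K). There is a countably generated $G\subseteq\cb$ with $g_j\in\ca G^j$ for all $j$. Hence $g_j\in\ca F^{\lfloor j/b\rfloor}$. By Step 3 the series converges to some $f\in R$ in the topology defined by $\ca F^\bullet$. As $F\subseteq\cb$, it also converges to $f$ in the topology defined by $\ca\cb^\bullet$. \qed

\section{Examples and sharpness}
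Below $p_i=(1/i,0,\dots,0)$ and $\chi_i(x)=\chi(i^2(x-p_i))$. Here $\chi$ is a bump function equal to $1$ near $0$, with support so small that the supports of the $\chi_i$ are disjoint and avoid $0$.

\subsection{The two conditions of \cite{BK}}\label{Sec.Counter}
\begin{Example}[The sufficient condition is not sufficient]
Let $Z=\{0\}\cup\{1/i\}_{i\ge1}\subset\R$. Take $\tau\in C^\infty(\R)$ that is flat on $Z$ and has zero set $Z$. Put
\[
P_j=\textstyle\prod_{i<j}(x-1/i),\qquad I_j=(\tau P_j),\quad j\ge1 .
\]
Then $\tau^2\in I_\infty$, $V(I_j)=V(I_\infty)=Z$ and $I_j\subseteq I(Z)\dpw j$. So the hypothesis of \cite[Theorem 4.1]{BK} holds, even globally.

Since $P_N(1/N)\ne0$, we can choose real numbers $t_j$ with $\sum_{j\le N}t_jP_j(1/N)=N$ for all $N$. A representative of $\sum t_j\tau P_j$ would have the form $\tau h$, with $h$ smooth. As $\tau$ is not a zero divisor, $h-\sum_{j\le N}t_jP_j\in(P_{N+1})$. Thus $h(1/N)=N$ for all $N$, which is impossible.
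\end{Example}

The gap in the proof of that theorem is in Step 4. There, a convergent infinite sum of elements of $I_N$ is taken to lie in $I_N$.

\begin{Example}[The necessary condition is not necessary]
Let $l(1),l(2),\dots$ be a sequence of positive integers taking each value infinitely often. In $C^\infty(\R^2)$ put
\[
q_i=y-e^{2i}(x-1/i)^{l(i)},\qquad I_j=\textstyle\bigcap_i\big((q_i)+\cm_{p_i}^j\big).
\]
These ideals are closed, and $Z=V(I_\infty)=\{0\}\cup\{p_i\}_i$. For $j\ge r$, the ideal $I_j+\cm_p^r$ equals $(q_i)+\cm_{p_i}^r$ if $p=p_i$, and equals $R$ if $p\notin Z$. At the one remaining point, $p=0$, the chain stabilizes by finite dimension. So $\pi$ is onto, by theorem \ref{Thm.Criterion}.4.

The conclusion of \cite[Theorem 3.1]{BK} would give $I_m\subseteq I_\infty+I(Z)\dpw2$ near $0$, for some $m\geq1$. Take $f=y\sum_{l(i)=m}e^{-i}\chi_i\in I_m$. Suppose $h\in I_\infty$ has the same $1$-jet as $f$ at $p_i$, where $l(i)=m$. Write $h\equiv a_iq_i$ modulo $\cm_{p_i}^{m+1}$. Comparing the $y$-derivatives gives $a_i(p_i)=e^{-i}$. Hence $\partial_x^mh(p_i)=-m!\,e^{i}$, and this cannot hold for infinitely many $i$.
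\end{Example}

\subsection{Arbitrary ideals}
\begin{Proposition}\label{Prop.Universal}
There is an ideal $G\subset C^\infty(\R)$ of functions flat at $0$, with $V(G)=\{0\}$, that has the following property. For every chain of real vector spaces $V_1\supseteq V_2\supseteq\cdots$ with $\dim V_1\le2^{\aleph_0}$, there is a filtration with $xG\subseteq I_j\subseteq G$ for $j\ge1$, such that
\[
\pi\text{ is onto}\iff V_1\to\varprojlim V_1/V_j\text{ is onto}.
\]
For $V_j=\prod_{i\ge j}\R$, the map $\pi$ is onto, but \eqref{Eq.Condition} fails.
\end{Proposition}

All these ideals have the same radical, since $G^2\subseteq xG$. They also have the same closure, the ideal of functions flat at $0$. So zero sets, jets, radicals and closures cannot decide surjectivity for arbitrary ideals.

\begin{proof}
Let $\tau=e^{-1/x^2}$, and let $G$ be generated by the functions $\tau\sin(t/x)$, $t>0$. For a finite sum $g=\tau\sum_ta_t\sin(t/x)\in G$ put
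\[
\lambda_t(g)=a_t(0)=\lim_{T\to\infty}\frac2T\int_1^T(g/\tau)(1/\xi)\,\sin(t\xi)\,d\xi .
\]
The second expression shows that $\lambda_t$ is well defined. The map $\Lambda=(\lambda_t):G\to\bigoplus_{t>0}\R$ is onto, and $\Lambda(ag)=a(0)\Lambda(g)$. Embed $V_1$ in its target and put $I_j=\Lambda^{-1}(V_j)$. These are ideals with $I_1/I_j=V_1/V_j$, which gives the equivalence.

Let $B\subseteq G$ be tame. Each $\lambda_t$ is continuous on $B$, by Banach--Steinhaus. If infinitely many of them were non-zero on $B$, Baire's theorem would give $g\in B$ with infinitely many non-zero $\lambda_t(g)$. This is impossible, so $\Lambda(B)$ is finite-dimensional. For $V_j=\prod_{i\ge j}\R$ the chain $V_j+\Lambda(B)$ therefore does not stabilize. Hence neither does $I_j+B=I_j+B(p,0)$.
\end{proof}

\begin{Example}
Theorem \ref{Thm.Adic} does not extend to countably generated $\cb$. Let $\cb=(\chi_1,\chi_2,\dots)$. A representative of $\sum\chi_j^{\,j}$ for $\cb^\bullet$ lies in $\cb$, so it vanishes on the support of some $\chi_j$. On that support we would then have $\chi_j^{\,j}=a\chi_j^{\,j+1}$ with $a\in R$. But $1/\chi_j$ is unbounded.
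\end{Example}

\subsection{The coefficient $n$ in theorem \ref{Thm.Powers} is optimal}
We use shrinking copies of star configurations. These configurations give the corresponding algebraic lower bound of Bocci and Harbourne \cite{BH}.

\begin{Proposition}
For all $n\ge1$ and $k\ge2$ there is a compact $Z\subset\R^n$ such that $\overline{I(Z)^{nk-n}}\not\subseteq I(Z)^k$. In particular $I(Z)\dpw{nk-n}\not\subseteq I(Z)^k$.
\end{Proposition}
\begin{proof}
Take $d=nk$ affine functions $\ell_1,\dots,\ell_d$ in general position. Let $S$ be the set of the $\binom dn$ points where $n$ of them vanish. Each product of $d-n$ distinct $\ell_i$ is non-zero at exactly one point of $S$. Counting dimensions, polynomials of degree $\le d-n$ are determined by their values on $S$. The polynomial $P=(\ell_1\cdots\ell_d)^{k-1}$ has degree $D=d(k-1)$ and vanishes on $S$ to order $nk-n$.

Put $\ep_i=e^{-i^2}$ and, for a large $i_0$,
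\[
Z=\{0\}\cup\bigcup_{i\ge i_0}(p_i+\ep_iS),\qquad f(x)=\sum_{i\ge i_0}e^{-i}\chi_i(x)\,\ep_i^DP\Big(\frac{x-p_i}{\ep_i}\Big).
\]
The series converges in $C^\infty$. The support of each term meets $Z$ in finitely many isolated points, so each term lies in $I(Z)^{nk-n}$. Thus $f\in\overline{I(Z)^{nk-n}}$.

Fix $t_0$ with $P(t_0)\ne0$. For $a\in I(Z)$, the Taylor polynomial of degree $d-n$ of $t\mapsto a(p_i+\ep_it)$ is $O(\ep_i^{d-n+1})$ on $S$, hence also at $t_0$. So $a(p_i+\ep_it_0)=O(\ep_i^{d-n+1})$. Therefore every element of $I(Z)^k$ is $O(\ep_i^{k(d-n+1)})=O(\ep_i^{D+k})$ at $p_i+\ep_it_0$. The value of $f$ there is $e^{-i}\ep_i^DP(t_0)$, so $f\notin I(Z)^k$.
\end{proof}

\end{document}
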